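\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A Uniform Construction of Distinguished Sets of Semi-simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite spanning set of a real Lie algebra is \emph{distinguished} if it is closed under the Lie bracket up to scalars, and each of its elements is a nonzero multiple of the bracket of two of its elements. Chen and Gharesifard proved, by a case-by-case computation in root systems, that semi-simple real Lie algebras always have such sets. We give a short proof that treats all these algebras at once and uses no classification. The set is cut out of a grading of the compact form by a condition on eigenvalues.
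\end{abstract}

\section{Introduction and Main Result}

Let $\g_0$ be a semi-simple real Lie algebra with complexification $\g$. We assume that $\g_0\neq 0$, since the zero algebra is covered by the empty set. The following notion is due to Chen and Gharesifard~\cite{CG}:

\begin{definition}
A finite subset $S$ of $\g_0$ is \textbf{closed} if, for all $X,Y\in S$, there are $Z\in S$ and $c\in\R$ with
\begin{equation}\label{eq:relation}
[X,Y]=cZ.
\end{equation}
It is \textbf{distinguished} if it is closed, it spans $\g_0$, and every $Z\in S$ satisfies~\eqref{eq:relation} for some $X,Y\in S$ and some \emph{nonzero} $c\in\R$.
\end{definition}

These sets are used in the study of controllability and observability of ensemble systems~\cite{Chen}. Our purpose is to give a simpler proof of the main result of~\cite{CG}:

\begin{theorem}\label{thm:main}
If $\g_0$ is a semi-simple real Lie algebra, then some subset of $\g_0$ is distinguished.
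\end{theorem}

\subsection{Earlier constructions}

If $\g_0$ is split, the root vectors of a Chevalley basis and the coroots form a distinguished set. The complex case is similar~\cite[Sec.~1.1]{CG}; see also~\cite[Thm.~24]{HB} for algebraically closed fields. For the other real forms, Chen and Gharesifard adapt a Chevalley basis to a Cartan involution, enlarge the resulting set by up to two rounds of brackets, and check that the process stops. This requires examining the root systems by type, tracking the signs of structure constants, and building a separate set for $G_2$. It yields an explicit list for each type. We know of no other proof that covers all real forms.

The proof below produces no such lists and computes no structure constants. It uses a grading whose neutral component is zero. These are the \emph{special} gradings of Hesselink~\cite{Hes}. The standard example comes from a Chevalley involution and the elements of order two in a maximal torus~\cite[Example~2.11]{DEK}. Proposition~\ref{prop:group} adapts that example to a real form, using a Chevalley involution that commutes with the Cartan involution, as in~\cite{Adams}. Lemma~\ref{lem:weights} is the usual $\mathfrak{sl}_2$ argument, which Elduque~\cite{Eld} applied to fine gradings. Both are proved here. What we believe to be new is the set in Theorem~\ref{thm:small} and the proof that it is closed.

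\subsection{Standard facts from structure theory}

Let $B$ be the Killing form of $\g$. Fix a Cartan involution $\theta$ of $\g_0$~\cite[Cor.~6.18]{Knapp}, with $+1$-eigenspace $\fk_0$ and $-1$-eigenspace $\fp_0$. Then
$$
\fu:=\fk_0\oplus\ii\fp_0
$$
is a real form of $\g$ on which $\langle X,Y\rangle:=-B(X,Y)$ is an inner-product. For $X\in\fu$, the operator $\ad_X:=[X,\cdot]$ is skew-symmetric, so it is diagonalizable on $\g$ with imaginary eigenvalues.

A bar always denotes conjugation with respect to $\fu$. Thus, $B(E,\overline E)<0$ for all nonzero $E\in\g$. We identify $\Aut(\fu)$ with the group of automorphisms of $\g$ that commute with this conjugation. In particular, $\theta\in\Aut(\fu)$.

Besides the root space decomposition, we use the following textbook facts:
\begin{enumerate}
\item[(F1)] If $\ft_0$ is a maximal abelian subspace of $\fk_0$, then its centralizer in $\g$ is a Cartan subalgebra~\cite[Prop.~6.60]{Knapp}.

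\item[(F2)] Let $\Pi$ be a set of simple roots of $\g$. For $\alpha\in\Pi$, let $X_{\pm\alpha}\in\g_{\pm\alpha}$ be such that $[X_\alpha,X_{-\alpha}]$ is the coroot $H_\alpha$. These vectors generate $\g$. For any signs $s=(s_\alpha)_{\alpha\in\Pi}$, the assignments
$$
\tau_s:X_{\pm\alpha}\mapsto s_\alpha X_{\pm\alpha}
\qquad\mbox{and}\qquad
\omega:X_{\pm\alpha}\mapsto -X_{\mp\alpha}
$$
extend to automorphisms of $\g$~\cite[Secs.~14 and~18]{Hum}.

\item[(F3)] The roots of a compact Lie algebra, relative to a maximal abelian subalgebra, form a reduced root system in their span~\cite[Ch.~IV]{Knapp}. In such a system, every root belongs to a base~\cite[Sec.~10.3]{Hum}. Hence, no root is twice an integer combination of roots.

\item[(F4)] Let $h,E,F\in\g$ satisfy $[h,E]=2E$, $[h,F]=-2F$, and $[E,F]=h$. Then the eigenvalues of $\ad_h$ are integers and, for $n\ge0$, the map $\ad_F^n$ is injective on the $n$-eigenspace of $\ad_h$~\cite[Sec.~7.2]{Hum}.
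\end{enumerate}

\subsection{Distinguished sets from gradings}

Let $A\subset\Aut(\fu)$ be an elementary abelian $2$-group, i.e., a group of commuting automorphisms whose squares are the identity. For a character $\chi:A\to\{\pm1\}$, put
$$
\fu_\chi:=\{X\in\fu\mid aX=\chi(a)X\mbox{ for all }a\in A\}.
$$
Then $\fu=\bigoplus_\chi\fu_\chi$ and $[\fu_\chi,\fu_\psi]\subset\fu_{\chi\psi}$. We say that $A$ is \emph{maximal} if it lies in no larger elementary abelian $2$-subgroup of $\Aut(\fu)$. The following is proved in Section~\ref{sec:group}:

\begin{proposition}\label{prop:group}
There is a maximal elementary abelian $2$-subgroup $A$ of $\Aut(\fu)$ that contains $\theta$ and fixes no nonzero element of $\fu$.
\end{proposition}

Fix such an $A$. Since $\chi^2=1$ and $\fu_1=0$, every component is abelian:
\begin{equation}\label{eq:abelian}
[\fu_\chi,\fu_\chi]=0.
\end{equation}

\begin{definition}
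An element $X\in\fu$ is \textbf{homogeneous} if it lies in some $\fu_\chi$. It is \textbf{small} if all eigenvalues of $\ad_X$ belong to $\{0,\pm\ii,\pm2\ii\}$.
\end{definition}

The next result, proved in Section~\ref{sec:small}, is the core of the paper.

\begin{theorem}\label{thm:small}
The set $S$ of nonzero, small, homogeneous elements of $\fu$ has the following properties:
\begin{enumerate}
\item It is finite.
\item It spans $\fu$.
\item If $X,Y\in S$ and $[X,Y]\neq0$, then $[X,Y]\in S$ or $\frac12[X,Y]\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\theta\in A$, each $X\in S$ lies in $\fk_0$ or in $\ii\fp_0$. Put $\tilde X:=X$ in the first case and $\tilde X:=\ii X$ in the second. The elements $\tilde X$ lie in $\g_0$ and span $\g$ over $\C$, so they span $\g_0$ over $\R$. By item~3 of Theorem~\ref{thm:small}, each $[\tilde X,\tilde Y]$ is a complex multiple of some $\tilde Z$. The multiple is real because both elements lie in $\g_0$. Thus, $\g_0$ has a finite, closed, spanning subset.

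Let $T$ be such a subset of least cardinality. Let $T'$ consist of those $Z\in T$ that satisfy~\eqref{eq:relation} for some $X,Y\in T$ and $c\neq0$. Every nonzero bracket of two elements of $T$ is a multiple of an element of $T'$. Hence, $T'$ spans $[\g_0,\g_0]=\g_0$ and is closed. By minimality, $T'=T$, which says that $T$ is distinguished.
\end{proof}

\section{Commuting Involutions}\label{sec:group}

This section proves Proposition~\ref{prop:group}.

\subsection{Generators adapted to the Cartan involution}

Let $\ft_0$ be a maximal abelian subspace of $\fk_0$, let $\ft$ be its complexification, and let $\h$ be its centralizer in $\g$. By~(F1), $\h$ is a Cartan subalgebra. It is stable under $\theta$ and under conjugation. By maximality of $\ft_0$, the fixed space of $\theta$ in $\h$ is $\ft$. We recall the normalization that underlies Vogan diagrams~\cite[Ch.~VI]{Knapp}:

\begin{lemma}\label{lem:generators}
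There are a $\theta$-stable set $\Pi$ of simple roots of $(\g,\h)$, vectors $X_{\pm\alpha}\in\g_{\pm\alpha}$, and signs $\sigma_\alpha=\sigma_{\theta\alpha}$ such that, for all $\alpha\in\Pi$,
\begin{equation}\label{eq:generators}
[X_\alpha,X_{-\alpha}]=H_\alpha,\qquad
\overline{X_{\pm\alpha}}=-X_{\mp\alpha},\qquad
\theta X_{\pm\alpha}=\sigma_\alpha X_{\pm\theta\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Roots are imaginary on $\h\cap\fu$, so $\overline{\g_\alpha}=\g_{-\alpha}$. No root vanishes on $\ft_0$, since its root space would then lie in $\h$. Choose an element of $\ii\ft_0$ on which no root vanishes, and use it to define the positive roots. This element is fixed by $\theta$, so $\theta$ permutes the resulting simple roots.

For nonzero $X\in\g_\alpha$, we have $B(X,-\overline X)>0$, so $[X,-\overline X]$ is a positive multiple of $H_\alpha$. Pick one $\alpha$ in each $\theta$-orbit in $\Pi$. After scaling, we obtain $X_\alpha$ and $X_{-\alpha}:=-\overline{X_\alpha}$ with bracket $H_\alpha$. If $\theta\alpha\neq\alpha$, put $X_{\pm\theta\alpha}:=\theta X_{\pm\alpha}$ and $\sigma_\alpha=\sigma_{\theta\alpha}:=1$. If $\theta\alpha=\alpha$, then $\theta$ acts on the line $\g_\alpha$ by a sign $\sigma_\alpha$. Since $\theta$ commutes with conjugation, \eqref{eq:generators} follows.
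\end{proof}

\subsection{A group without fixed vectors}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Take generators as in Lemma~\ref{lem:generators}. Let $A_0$ be the group generated by $\theta$, $\omega$, and the $\tau_s$ of~(F2) for which $s_{\theta\alpha}=s_\alpha$ for all $\alpha\in\Pi$. Evaluation on the generators shows that these automorphisms square to the identity, commute with one another, and commute with conjugation. So, $A_0$ is an elementary abelian $2$-subgroup of $\Aut(\fu)$. Note that $\omega=-1$ on $\h$. Each $\tau_s$ fixes $\h$ pointwise, and it acts on $\g_\gamma$, for $\gamma=\sum_{\alpha\in\Pi}n_\alpha\alpha$, by the sign $\prod_\alpha s_\alpha^{n_\alpha}$.

The element $\nu:=\theta\tau_\sigma$ of $A_0$ agrees with $\theta$ on $\h$ and sends $X_\alpha$ to $X_{\theta\alpha}$. Its fixed algebra $\fl\subset\g$ is the complexification of the compact Lie algebra $\fl\cap\fu$. The centralizer of $\ft$ in $\fl$ is $\h\cap\fl=\ft$, so~(F3) applies to the roots of $(\fl,\ft)$. For each $\theta$-orbit $O=\{\alpha,\theta\alpha\}$ in $\Pi$, the restriction $\beta_O:=\alpha|_\ft=(\theta\alpha)|_\ft$ is such a root, with root vector $X_\alpha+X_{\theta\alpha}$.

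Let $\fm\subset\fl$ be the subalgebra fixed by $\nu$ and by all $\tau_s$ with $\theta$-invariant $s$. It contains $\ft$, and we claim that it equals $\ft$. Otherwise, $\fm$ contains a root vector $W$ for some root $\beta$ of $(\fl,\ft)$. Choose a root $\gamma=\sum_\alpha n_\alpha\alpha$ of $(\g,\h)$ such that $W$ has a nonzero component in $\g_\gamma$. Then $\gamma|_\ft=\beta$, and each of these $\tau_s$ fixes $\g_\gamma$. Taking $s=-1$ on one orbit $O$ and $s=1$ elsewhere, we see that $n_O:=\sum_{\alpha\in O}n_\alpha$ is even. Thus, $\beta=\sum_O n_O\beta_O$ is twice an integer combination of roots of $(\fl,\ft)$, contrary to~(F3).

Hence, $\fm=\ft$. Since $\omega=-1$ on $\ft$, the group $A_0$ fixes no nonzero vector. Finally, an elementary abelian $2$-subgroup of $\Aut(\fu)$ is diagonalizable, so its order is at most $2^{\dim\fu}$. We can therefore take for $A$ a maximal one containing $A_0$.
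\end{proof}

\section{Small Homogeneous Elements}\label{sec:small}

Items~1 and~2 of Theorem~\ref{thm:small} are proved in Section~\ref{ssec:span}, and item~3 in Section~\ref{ssec:bracket}.

\subsection{Finiteness and spanning}\label{ssec:span}

It suffices to fix a character $\chi$ and show that $S\cap\fu_\chi$ is finite and spans $\fa:=\fu_\chi$. By~\eqref{eq:abelian}, the operators $\ad_H$, for $H\in\fa$, commute. So, $\g$ is the direct sum of the weight spaces
$$
V_\lambda:=\{E\in\g\mid [H,E]=\ii\langle\lambda,H\rangle E\mbox{ for all }H\in\fa\},\qquad\lambda\in\fa.
$$
Let $\Lambda$ be the finite set of nonzero $\lambda$ with $V_\lambda\neq0$. Since $\overline{V_\lambda}=V_{-\lambda}$, we have $\Lambda=-\Lambda$. An element of $\fa$ orthogonal to $\Lambda$ is central in $\g$ and hence zero, so $\Lambda$ spans $\fa$.

An element $H\in\fa$ is small if and only if $\langle\mu,H\rangle\in\{0,\pm1,\pm2\}$ for all $\mu\in\Lambda$. These numbers determine $H$, which proves item~1.

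For $\lambda\in\Lambda$, put $\lambda^\vee:=2\lambda/|\lambda|^2\in\fa$.

\begin{lemma}\label{lem:weights}
Let $\lambda,\mu\in\Lambda$ and $n:=\langle\mu,\lambda^\vee\rangle$. Then $n$ is an integer, and $\mu-n\lambda$ is an element of $\Lambda$ of the same length as $\mu$.
\end{lemma}

\begin{proof}
Replacing $\lambda$ with $-\lambda$ if necessary, assume that $n\ge0$. The only characters of $A$ that are trivial on $\ker\chi$ are $1$ and $\chi$, and $\fu_1=0$. So, the fixed space of $\ker\chi$ in $\g$ is $\fa\otimes\C$.

It follows that $\ker\chi$ preserves $V_\lambda$ and has a common eigenvector $E\neq0$ there. The eigenvalues are $\pm1$, so $\overline E$ has the same ones. Hence, $[E,\overline E]$ is fixed by $\ker\chi$ and lies in $\fa\otimes\C$. For all $H\in\fa$,
$$
B(H,[E,\overline E])=B([H,E],\overline E)=\ii\langle\lambda,H\rangle B(E,\overline E).
$$
Thus, $[E,\overline E]=-\ii B(E,\overline E)\lambda$ is a nonzero multiple of $\lambda$, and we can choose $F\in\C\overline E\subset V_{-\lambda}$ with $[E,F]=h:=-\ii\lambda^\vee$.

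The operator $\ad_h$ acts on $V_{\pm\lambda}$ by $\pm2$ and on $V_\mu$ by $n$. By~(F4), $n$ is an integer and $\ad_F^n$ maps $V_\mu$ injectively into $V_{\mu-n\lambda}$. Finally, $\mu-n\lambda$ is the reflection of $\mu$ in the hyperplane $\lambda^\perp$, so it has length $|\mu|\neq0$.
\end{proof}

\begin{proof}[Proof of item~2]
Let $U$ be the span of $S\cap\fa$, and suppose that $U\neq\fa$. Choose $\lambda\in\Lambda\setminus U$ of greatest length. Then $\lambda^\vee$ is not small. By Lemma~\ref{lem:weights}, there is a $\mu\in\Lambda$ for which $n:=\langle\mu,\lambda^\vee\rangle$ satisfies $|n|\ge3$. Since $|n|\le2|\mu|/|\lambda|$, we have $|\mu|>|\lambda|$. Both $\mu$ and $\mu-n\lambda$ are then elements of $\Lambda$ longer than $\lambda$, so both lie in $U$. Their difference $n\lambda$ lies in $U$ as well, which is a contradiction.
\end{proof}

\subsection{Closure under brackets}\label{ssec:bracket}

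For a small $X\in\fu$, define
$$
\rho_X:=\exp(\pi\ad_X)\in\Aut(\fu).
$$
It acts by $1$ on the eigenspaces of $\ad_X$ for $0,\pm2\ii$, and by $-1$ on those for $\pm\ii$. In particular, $\rho_X^2=1$ and $\rho_{-X}=\rho_X$. If $g\in\Aut(\fu)$, then $gX$ is small and
\begin{equation}\label{eq:conj}
\rho_{gX}=g\rho_Xg^{-1}.
\end{equation}
The maximality of $A$ is used only in the following lemma.

\begin{lemma}\label{lem:sign}
If $X,Y\in S$, then $\rho_XY=\pm Y$.
\end{lemma}

\begin{proof}
For $a\in A$, we have $aX=\pm X$, so $a\rho_Xa^{-1}=\rho_X$ by~\eqref{eq:conj}. Thus, $A$ and $\rho_X$ generate an elementary abelian $2$-group, and $\rho_X\in A$ by maximality. The claim follows because $Y$ is homogeneous.
\end{proof}

\begin{proof}[Proof of item~3]
Let $X,Y\in S$. The bracket $[X,Y]$ is homogeneous, so it remains to show that $[X,Y]$ or $\frac12[X,Y]$ is small. By Lemma~\ref{lem:sign}, there are two cases.
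\medskip

\noindent\emph{Case 1: $\rho_XY=-Y$ or $\rho_YX=-X$.}
By symmetry, assume the former. Then $Y$ lies in the sum of the eigenspaces of $\ad_X$ for $\pm\ii$. On this sum, $\ad_X$ agrees with the automorphism $\exp(\frac\pi2\ad_X)$. So, $[X,Y]$ is the image of $Y$ under an automorphism, and it is small.
\medskip

\noindent\emph{Case 2: $\rho_XY=Y$ and $\rho_YX=X$.}
Now $Y$ lies in the sum of the eigenspaces of $\ad_X$ for $0,\pm2\ii$. The automorphism $g:=\exp(\frac\pi4\ad_X)$ acts on these by $1,\pm\ii$, respectively. Hence,
\begin{equation}\label{eq:rotation}
[X,Y]=gY-g^{-1}Y
\qquad\mbox{and}\qquad
g^2Y=Y+\tfrac12[X,[X,Y]].
\end{equation}
Every character of $A$ has trivial square, so the second identity shows that $g^2Y$ lies in the same component as $Y$. By~\eqref{eq:abelian}, $[g^2Y,Y]=0$. Applying $g^{-1}$, we see that the small elements $gY$ and $g^{-1}Y$ commute. Moreover, $\rho_Y$ fixes $X$ and therefore commutes with $g$. By~\eqref{eq:conj},
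\begin{equation}\label{eq:parity}
\rho_{gY}=\rho_Y=\rho_{g^{-1}Y}.
\end{equation}

Choose a basis of $\g$ consisting of common eigenvectors of $\ad_{gY}$ and $\ad_{g^{-1}Y}$. On any one of them, the two eigenvalues are $\ii m$ and $\ii n$ with $m,n\in\{0,\pm1,\pm2\}$, and~\eqref{eq:parity} gives $(-1)^m=(-1)^n$. So, $(m-n)/2$ is an integer of absolute value at most $2$. By the first identity in~\eqref{eq:rotation}, $\frac12[X,Y]$ acts on this vector by $\ii(m-n)/2$. Hence, $\frac12[X,Y]$ is small.
\end{proof}

Theorem~\ref{thm:small}, and with it Theorem~\ref{thm:main}, is now proved.

\end{document}
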